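# Optimal constants in the equivalence of scaled Enflo type and Rademacher type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendel and Naor proved that the scaled Enflo type constant $\tau_p(X)$ and the Rademacher type constant $T_p(X)$ of a Banach space satisfy $\frac1{2\pi}T_p(X)\le\tau_p(X)\le5T_p(X)$ for $1\le p\le2$. We prove
$$\frac1{2\sqrt3}\,T_p(X)\le\tau_p(X)\le\frac12\,T_p(X),$$
and show that both constants are optimal, already for $p=2$. We also find the optimal lower constant for each $p$. The upper constant is reached, up to an error $(p-1)/m$, at every even scale $m$ and in every dimension. The same method gives a Pisier inequality on $\mathbb Z_m^n$ for arbitrary Banach spaces, with a constant of the optimal order $m+\log n$.

## 1. Introduction

Banach spaces are real and nonzero. Our inequalities apply to complex spaces by restriction of scalars. Throughout, $1\le p\le2$ and $1/p+1/q=1$. The letters $\varepsilon_j,\delta_j$ denote independent uniform signs, and all $L_r$ norms are taken with respect to probability measures.

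Let $T_p(X;n)$ be the least $T$ such that
$$\mathbb E\Big\|\sum_{j=1}^n\varepsilon_jv_j\Big\|^p\le T^p\sum_{j=1}^n\|v_j\|^p\qquad(v_1,\dots,v_n\in X).$$
The Rademacher type constant is $T_p(X)=\sup_nT_p(X;n)$.

For even $m$ and $f:\mathbb Z_m^n\to X$, put $\mathbf 1=(1,\dots,1)$ and
$$Af(x)=f(x+\tfrac m2\mathbf 1)-f(x),\qquad \Delta_jf(x)=f(x+e_j)-f(x),\qquad \mathcal E_p(f)=\Big(\sum_{j=1}^n\|\Delta_jf\|_p^p\Big)^{1/p}.$$
Let $\tau_p(X;n,m)$ be the least $\tau$ such that $\|Af\|_p\le\tau m\,\mathcal E_p(f)$ for all $f$. Set
$$\tau_p(X;n)=\inf_{m\text{ even}}\tau_p(X;n,m),\qquad \tau_p(X)=\sup_n\tau_p(X;n).$$
Since $\frac m2\varepsilon=\frac m2\mathbf 1$ in $\mathbb Z_m^n$ for every sign vector $\varepsilon$, the number $\tau_p(X)$ is exactly the scaled Enflo type constant of [MN].

### Previous results

Mendel and Naor [MN] proved
$$\frac1{2\pi}T_p(X)\le\tau_p(X)\le5T_p(X),\tag{1}$$
using scales $m$ of order $n^{3-2/p}$. Giladi and Naor [GN] showed that $m=O(n^{2-1/p}\log n)$ suffices for a dimension-free bound.

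The ordinary Enflo type constant is $E_p(X)=2\sup_n\tau_p(X;n,2)$. Ivanisvili, van Handel and Volberg [IVV] solved Enflo's problem by proving $E_p(X)\le\frac\pi{\sqrt2}T_p(X)$. Areshidze [A] improved the factor to $p$, and Fang and Liu [FL] showed that $p$ is optimal. For general metric spaces, Enflo type and scaled Enflo type differ [FXZDL].

Areshidze's theorem gives $\tau_p(X)\le\frac p2T_p(X)$. It gives a little more at $m=4$. The graph $\mathbb Z_4^n$ is the $2n$-dimensional cube, so $\sup_n\tau_p(X;n,4)=2^{1/p-2}E_p(X)$. To our knowledge, the best bounds available from these works are therefore
$$\frac1{2\pi}T_p(X)\le\tau_p(X)\le p\,2^{1/p-2}\,T_p(X).$$
The upper factor exceeds $1/2$ for every $p>1$ and equals $1/\sqrt2$ at $p=2$. By [FL], the scales $m=2$ and $m=4$ cannot give anything better.

### New results

Put
$$c_p=\frac1{2(q+1)^{1/q}}\quad(1<p\le2),\qquad c_1=\frac12.$$
This decreases from $c_1=1/2$ to $c_2=1/(2\sqrt3)$.

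**Theorem 1.** *For every Banach space $X$ and every $n$,*
$$c_p\,T_p(X;n)\le\tau_p(X;n)\le\tfrac12\,T_p(X;n).\tag{2}$$
*Consequently,*
$$c_p\,T_p(X)\le\tau_p(X)\le\tfrac12\,T_p(X).\tag{3}$$
*Moreover:*

* (a) *For every $p\in[1,2]$, $\ \tau_p(\ell_1^d)/T_p(\ell_1^d)\to c_p$ as $d\to\infty$.*
* (b) *The supremum of $\tau_2(X)/T_2(X)$ over finite-dimensional spaces $X$ is $1/2$.*
* (c) *For every $p\in[1,2]$, both constants in (2) are the best possible constants independent of $n$ and $X$.*

Thus the optimal replacements for $1/(2\pi)$ and $5$ in (1) are $1/(2\sqrt3)$ and $1/2$.

The upper bound holds in a quantitative form in which the scale does not depend on the dimension.

**Theorem 2.** *For every Banach space $X$, every $n$, every even $m$ and every $f:\mathbb Z_m^n\to X$,*
$$\|Af\|_p\le\Big(\frac m2+p-1\Big)\,T_p(X;n)\,\mathcal E_p(f).$$

The case $m=2$ is Areshidze's sharp bound $E_p(X)\le pT_p(X)$. Letting $m\to\infty$ gives the upper bound in (2).

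Our last result needs no assumption on type. For $1\le r<\infty$, let $\mathfrak P_r(n,m)$ be the least constant such that every Banach space $X$ and every $f:\mathbb Z_m^n\to X$ satisfy
$$\|Af\|_r\le\mathfrak P_r(n,m)\Big(\mathbb E_{x,\varepsilon,\delta}\Big\|\sum_{j=1}^n\varepsilon_j\big(f(x+\delta_je_j)-f(x)\big)\Big\|^r\Big)^{1/r}.$$

**Theorem 3.** *For every $n$ and every even $m$,*
$$\max\Big\{\frac m2,\ \frac{\log n}{4+2\sqrt r}\Big\}\le\mathfrak P_r(n,m)\le\frac m2+\sum_{k=2}^n\frac1k .$$

For $m=2$ the upper bound is the antipodal form of Pisier's inequality [P], with the constant of Hytönen and Naor [HN]. On the torus the logarithmic loss is only additive. In particular, the inequality holds in all Banach spaces with constant $O(m)$ exactly when $\log n=O(m)$.

Two finer questions are not settled here. For an individual $p$ strictly between $1$ and $2$, we prove that $1/2$ is optimal in (2), but we do not decide whether it is optimal in (3). We also do not claim that the additive term $p-1$ in Theorem 2 is optimal for $m\ge4$.

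## 2. Proofs of Theorems 2 and 3

Fix $f:\mathbb Z_m^n\to X$ and put $\ell=m/2$. For $S\subseteq[n]=\{1,\dots,n\}$ define
$$D_r(S)=\Big(\mathbb E_{x,\varepsilon,\delta}\Big\|\sum_{j\in S}\varepsilon_j\big(f(x+\delta_je_j)-f(x)\big)\Big\|^r\Big)^{1/r}.$$
Let $S_\lambda$ be a random subset of $[n]$ that contains each element independently with probability $\lambda$.

**Proposition 4.** *For $1\le r<\infty$,*
$$\|Af\|_r\le(\ell-1)D_r([n])+\int_0^1\mathbb E\,D_r(S_s)\,\frac{ds}s .\tag{4}$$

As in [MN], we travel to the antipode along a random diagonal. We replace the smoothing and approximation used there by an exact interpolation. Its first and last stages correspond to the cube argument of [A], in the integral form given in [FL]. The change of variables that frees the random signs is as in [IVV].

*Proof.* **Step 1: one coordinate.** We define families of random pairs $(R_s,\sigma_s)\in\mathbb Z\times\{-1,0,1\}$, for $0\le s\le1$. In each family $\sigma_s$ is symmetric, and there is a weight $w$ such that
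$$\frac d{ds}\mathbb E\,g(R_s)=w(s)\,\mathbb E\,\sigma_s\big[g(R_s+\sigma_s)-g(R_s)\big]\qquad(0<s<1)\tag{5}$$
for every $g:\mathbb Z\to X$. Write $\lambda(s)=\mathbb P(\sigma_s\ne0)$.

*First stage.* The pair takes the values $(0,0),(0,1),(1,-1)$ with probabilities $1-s,\ s/2,\ s/2$. With $w(s)=1/(2s)$, both sides of (5) equal $\frac12(g(1)-g(0))$. Here $\lambda(s)=s$.

*Middle stages, $k=0,\dots,\ell-2$.* Put $\alpha=(1-s)^2/2$ and $\beta=s^2/2$. The pair has the following law.

| $(R_s,\sigma_s)$ | $(k,1)$ | $(k+1,1)$ | $(k+1,-1)$ | $(k+2,-1)$ |
|---|---|---|---|---|
| probability | $\alpha$ | $\frac12-\alpha$ | $\frac12-\beta$ | $\beta$ |

Let $d_0=g(k+1)-g(k)$ and $d_1=g(k+2)-g(k+1)$. Then $\mathbb Eg(R_s)=g(k+1)-\alpha d_0+\beta d_1$, whose derivative is $(1-s)d_0+sd_1$. The expectation on the right of (5) is
$$(\tfrac12+\alpha-\beta)d_0+(\tfrac12-\alpha+\beta)d_1=(1-s)d_0+sd_1 .$$
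So (5) holds with $w=1$, and $\lambda=1$.

*Last stage.* The pair takes the values $(\ell,0),(\ell,-1),(\ell-1,1)$ with probabilities $1-s,\ s/2,\ s/2$. Then (5) holds with $w(s)=-1/(2s)$, and $\lambda(s)=s$.

The first stage moves the law of $R$ from the point mass at $0$ to the uniform law on $\{0,1\}$. Middle stage $k$ moves the uniform law on $\{k,k+1\}$ to the uniform law on $\{k+1,k+2\}$. The last stage, run backwards, moves the uniform law on $\{\ell-1,\ell\}$ to the point mass at $\ell$.

**Step 2: $n$ coordinates.** In a given stage, take independent copies $(R_j,\sigma_j)_{j\le n}$ of $(R_s,\sigma_s)$, and further independent uniform signs $\theta_j$. Put
$$Z=(\theta_jR_j)_{j\le n},\qquad f_s(x)=\mathbb Ef(x+Z).$$
The product rule and (5), applied in each coordinate, give
$$\frac d{ds}f_s(x)=w(s)\,\mathbb E\sum_{j=1}^n\sigma_j\big[f(x+Z+\theta_j\sigma_je_j)-f(x+Z)\big].$$
Take the $L_r$ norm in $x$ and move it inside the expectation. Translation invariance then removes $Z$:
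$$\Big\|\frac d{ds}f_s\Big\|_r\le|w(s)|\;\mathbb E_{\sigma,\theta}\Big\|\sum_j\sigma_j\big[f(\cdot+\theta_j\sigma_je_j)-f\big]\Big\|_r .$$
The set $S=\{j:\sigma_j\ne0\}$ is distributed as $S_{\lambda(s)}$. Given $S$, the variables $\sigma_j$ and $\theta_j\sigma_j$, $j\in S$, are independent uniform signs. By Jensen's inequality,
$$\Big\|\frac d{ds}f_s\Big\|_r\le|w(s)|\;\mathbb E\,D_r(S_{\lambda(s)}).$$

The concatenated stages join $f$ to $f(\cdot+\ell\mathbf 1)$, because $\ell\theta=\ell\mathbf 1$ in $\mathbb Z_m^n$. Each of the $\ell-1$ middle stages contributes at most $D_r([n])$. The first and last stages each contribute at most half of the integral in (4). ∎

**Proof of Theorem 2.** Apply the type inequality for fixed $x$ and $\delta$. Forward and backward differences have the same $L_p$ norm, so
$$D_p(S)^p\le T_p(X;n)^p\sum_{j\in S}\|\Delta_jf\|_p^p.$$
Hence $\mathbb ED_p(S_s)\le s^{1/p}T_p(X;n)\mathcal E_p(f)$. Insert this in (4) and use $\int_0^1s^{1/p-1}ds=p$. ∎

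**Proof of Theorem 3.** We have $D_r(\varnothing)=0$. Averaging out the signs outside $S$ gives $D_r(S)\le D_r([n])$. So the integral in (4) is at most $D_r([n])$ times
$$\int_0^1\frac{1-(1-s)^n}s\,ds=\sum_{k=1}^n\frac1k .$$
This proves the upper bound.

For the lower bound $m/2$, let $f(x)$ be the image of $x_1$ under an isometric embedding of the $m$-cycle in $\ell_\infty$. Then $\|Af\|_r=m/2$ and $D_r([n])=1$.

For the logarithmic bound we adapt Talagrand's example [T]. Let $\rho$ be the graph metric on $\mathbb Z_m^n$ with steps $\pm e_j$. Define $f:\mathbb Z_m^n\to\ell_\infty(\mathbb Z_m^n)$ by
$$f(x)(y)=\log\big(\sqrt n+\rho(x,y)\big).$$
Taking $y=x$ shows that $\|Af(x)\|\ge\frac12\log n$.

Fix $x,y,\delta$, and put $\rho=\rho(x,y)$ and $b=\sqrt n+\rho$. Since $m$ is even, each increment $f(x+\delta_je_j)(y)-f(x)(y)$ equals $\log(1+1/b)$ or $\log(1-1/b)$. The second case requires $x_j\ne y_j$, so it occurs for at most $\rho$ indices. If $\rho\ge1$, the two values differ by at most $2/(b-1)\le2/\rho$. Taking the maximum over $y$ gives
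$$\Big\|\sum_j\varepsilon_j\big(f(x+\delta_je_j)-f(x)\big)\Big\|\le\frac{|\sum_j\varepsilon_j|}{\sqrt n}+2 .$$
Khintchine's inequality now gives $D_r([n])\le\sqrt r+2$. ∎

## 3. Passage to the continuous torus

Let $\mathbb T=\mathbb R/\mathbb Z$. Call $F:\mathbb T^n\to X$ *admissible* if it is Lipschitz and takes values in a finite-dimensional subspace. For such $F$ write
$$AF(u)=F(u+\tfrac12\mathbf 1)-F(u),\qquad\mathcal E_p(F)=\Big(\sum_j\|\partial_jF\|_p^p\Big)^{1/p}.$$
We call $F$ *antiperiodic* if $F(u+\frac12\mathbf 1)=-F(u)$.

**Lemma 5.** *$\tau_p(X;n)$ is the least $\tau$ such that $\|AF\|_p\le\tau\,\mathcal E_p(F)$ for all admissible $F:\mathbb T^n\to X$.*

*Proof.* Denote this least constant by $\tau^*$. Given $F$ and an even $m$, apply the discrete inequality to $x\mapsto F(u+x/m)$ and integrate its $p$-th power over $u$. Since $m\|F(\cdot+e_j/m)-F\|_p\le\|\partial_jF\|_p$, we get $\tau^*\le\tau_p(X;n,m)$.

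Conversely, let $f:\mathbb Z_m^n\to X$. Write $mu=x+\alpha$ with $x\in\mathbb Z_m^n$ and $\alpha\in[0,1)^n$. For uniform $u$, the variables $x$ and $\alpha$ are independent and uniform. Let $\xi_j\in\{0,1\}$ be independent with means $\alpha_j$, and put $F(u)=\mathbb E_\xi f(x+\xi)$. This is the piecewise multilinear interpolation of $f$, so it is admissible. Almost everywhere,
$$\partial_jF(u)=m\,\mathbb E_\xi\,\Delta_jf(x+\xi-\xi_je_j),$$
and hence $\mathcal E_p(F)\le m\,\mathcal E_p(f)$.

The step function $F_0(u)=f(x)$ satisfies $\|AF_0\|_p=\|Af\|_p$ and
$$\|F-F_0\|_p\le\sum_j\|\Delta_jf\|_p\le n\,\mathcal E_p(f).$$
Thus $\tau_p(X;n,m)\le\tau^*+2n/m$. Let $m\to\infty$. ∎

## 4. The lower constant

Let $\Lambda(t)=\operatorname{dist}(t,\mathbb Z)-\frac14$. This function is antiperiodic, $|\Lambda'|=1$ almost everywhere, and $|\Lambda|$ is uniformly distributed on $[0,\frac14]$. Therefore $\|\Lambda\|_q=c_p/2$.

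**Proof of (2) and (3).** The upper bound in (2) follows from Theorem 2, and (3) follows from (2). It remains to prove the lower bound in (2).

If $p=1$, then $T_1(X;n)=1$. For a unit vector $v$, let $f(x)=v$ if $0\le x_1<m/2$ and $f(x)=-v$ otherwise. Then $\|Af\|_1=2$ and $m\,\mathcal E_1(f)=4$, so $\tau_1(X;n)\ge1/2$.

Let $p>1$. Put
$$\psi=\operatorname{sgn}(\Lambda)|\Lambda|^{q-1},\qquad\phi(t)=-\frac12\int_t^{t+1/2}\psi.$$
Then $\phi$ is antiperiodic and $\phi'=\psi$. Integration by parts gives
$$\|\phi\|_1\ge-\int_{\mathbb T}\phi\Lambda'=\int_{\mathbb T}\psi\Lambda=\frac{c_p}2\|\phi'\|_p .$$
Given $v_1,\dots,v_n\in X$, let $F(u)=\sum_j\phi(u_j)v_j$. The variables $\phi(u_j)$ are independent and symmetric, so they have the same joint law as $\varepsilon_j|\phi(u_j)|$. By Jensen's inequality,
$$\|AF\|_p=2\|F\|_p\ge2\|\phi\|_1\Big\|\sum_j\varepsilon_jv_j\Big\|_p .$$
Also $\mathcal E_p(F)=\|\phi'\|_p(\sum_j\|v_j\|^p)^{1/p}$. Lemma 5 gives $\tau_p(X;n)\ge c_pT_p(X;n)$. ∎

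The optimality of $c_p$ rests on two scalar inequalities.

**Lemma 6.** *Let $g:\mathbb T^n\to\mathbb R$ be Lipschitz. Then $\|g-\mathbb Eg\|_p\le\frac12\mathcal E_p(g)$. If $g$ is antiperiodic, then also $\|g\|_1\le\frac{c_p}2\mathcal E_p(g)$.*

*Proof.* By mollification we may assume that $g$ is smooth. For $U$ uniform on $[-\frac12,\frac12]^n$,
$$\mathbb Eg-g(u)=\mathbb E_U\int_0^1\sum_jU_j\,\partial_jg(u+tU)\,dt .$$
The first assertion follows from translation invariance and the bound
$$\mathbb E\Big|\sum_jU_ja_j\Big|^p\le\Big(\frac1{12}\sum_ja_j^2\Big)^{p/2}\le2^{-p}\sum_j|a_j|^p.$$

Next let $\phi:\mathbb T\to\mathbb R$ be smooth and antiperiodic. It has a zero, so after a translation $\phi(0)=\phi(\frac12)=0$. Then
$$\int_0^{1/4}|\phi|\le\int_0^{1/4}(\tfrac14-t)|\phi'(t)|\,dt=\int_0^{1/4}|\Lambda\phi'|.$$
Each of the other three quarter-periods also has a zero of $\phi$ as an endpoint, so the same estimate holds there. Hölder's inequality gives $\|\phi\|_1\le\frac{c_p}2\|\phi'\|_p$.

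Apply this to $\phi(t)=g(u+t\varepsilon)$ and average over $u$ and $\varepsilon$:
$$\|g\|_1\le\frac{c_p}2\Big(\mathbb E_{u,\varepsilon}\Big|\sum_j\varepsilon_j\partial_jg(u)\Big|^p\Big)^{1/p}\le\frac{c_p}2\,\mathcal E_p(g).\qquad∎$$

**Proof of Theorem 1(a) and (c).** For $p=1$ the two constants coincide, so assume $p>1$.

Let $F:\mathbb T^n\to\ell_1^d$ be admissible. Put $G=AF=(G_1,\dots,G_d)$ and $g(u)=\|G(u)\|_{\ell_1^d}$. Each $G_k$ is antiperiodic. By Lemma 6, Hölder's inequality and $\|\cdot\|_{\ell_p^d}\le\|\cdot\|_{\ell_1^d}$,
$$\mathbb Eg\le\frac{c_p}2\sum_k\mathcal E_p(G_k)\le\frac{c_p}2d^{1/q}\Big(\sum_k\mathcal E_p(G_k)^p\Big)^{1/p}\le\frac{c_p}2d^{1/q}\,\mathcal E_p(G).$$
Since $|\partial_jg|\le\|\partial_jG\|_{\ell_1^d}$ almost everywhere, Lemma 6 also gives $\|g-\mathbb Eg\|_p\le\frac12\mathcal E_p(G)$. Now $\|AF\|_p=\|g\|_p$ and $\mathcal E_p(G)\le2\mathcal E_p(F)$. As $n$ was arbitrary, Lemma 5 yields
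$$\tau_p(\ell_1^d)\le c_pd^{1/q}+1 .$$
The unit vector basis shows that $T_p(\ell_1^d;d)\ge d^{1/q}$. Together with (3), this proves (a) and the optimality of $c_p$ in (2).

Finally, embed $(\mathbb Z_m^n,\rho)$ isometrically in $\ell_\infty$. This gives $\tau_p(\ell_\infty;n,m)\ge\frac12n^{1/q}$ for every even $m$. The triangle inequality gives $T_p(\ell_\infty;n)\le n^{1/q}$. So the upper bound in (2) is an equality for $\ell_\infty$. ∎

## 5. The upper constant: proof of Theorem 1(b)

The last example does not prove (b), because $T_2(X)$ involves sums of arbitrarily many vectors. We construct suitable spaces from the function $\arcsin\langle a,y\rangle$ on a high-dimensional sphere.

Fang and Liu [FL] use a related scheme on the cube: translates of a radial profile, estimated through a spectral partition of the index set. They then obtain a space indirectly, from an operator bipolar theorem. Here the key estimate comes from the geometry of the sphere, and the space comes from an explicit renorming.

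### 5.1 A renorming lemma

**Lemma 7.** *Let $V$ be a finite-dimensional vector space with a norm $\|\cdot\|_Y$ and a Euclidean norm $\|\cdot\|_H\ge\|\cdot\|_Y$. Let $L,T>0$, and let $\mathcal G\subset V$ be nonempty, compact and symmetric. Suppose that $\|g\|_Y\le1$ and $\|g\|_H\le L$ for all $g\in\mathcal G$, and that*
$$\Big\|\sum_i\varepsilon_it_ig_i\Big\|_{L_2(Y)}\le T\Big(\sum_it_i^2\Big)^{1/2}\tag{6}$$
*for all finite sequences $g_i\in\mathcal G$ and $t_i\in\mathbb R$. Then there is a norm $\|\cdot\|_X\ge\|\cdot\|_Y$ on $V$ such that $\|g\|_X\le1$ on $\mathcal G$ and*
$$T_2(X)\le T+1+2\sqrt L .$$

*Proof.* Let $\|\cdot\|_{\mathcal G}$ be the gauge of $\operatorname{conv}\mathcal G$, equal to $+\infty$ off the span of $\mathcal G$. Put $\gamma=L^{-1/2}$ and define
$$\|g\|_Z=\|g\|_Y+\gamma\|g\|_H,\qquad\|g\|_X=\min_{g=g'+g''}\big(\|g'\|_{\mathcal G}+\|g''\|_Z\big).$$
Then $\|\cdot\|_Y\le\|\cdot\|_X\le\|\cdot\|_Z$, and $\|g\|_X\le1$ on $\mathcal G$.

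Suppose $\sum_i\|g_i\|_X^2=1$, and choose optimal decompositions $g_i=g_i'+g_i''$. By convexity in each vector, (6) extends to vectors in $\operatorname{conv}\mathcal G$. Since $\sum_i\|g_i'\|_{\mathcal G}^2\le1$, this and orthogonality in $L_2(H)$ give
$$\Big\|\sum_i\varepsilon_ig_i'\Big\|_{L_2(Z)}\le T+\gamma L .$$
Since $\sum_i\|g_i''\|_Z^2\le1$,
$$\Big\|\sum_i\varepsilon_ig_i''\Big\|_{L_2(Z)}\le(1+\gamma)\Big(\sum_i\|g_i''\|_H^2\Big)^{1/2}\le1+\frac1\gamma .$$
Add the two estimates. ∎

### 5.2 The main estimate

Fix integers $K\ge0$ and $M\ge3$. Put $b_k=4^{-k}\binom{2k}k\in(0,1]$ and
$$h(t)=\sum_{k=0}^Kb_kt^{2k},\qquad P(t)=\int_0^th,\qquad B=\max_{[-1,1]}\max\{|h|,|h'|\}\ge1 .$$
The polynomial $h$ is a partial sum of the Taylor series of $(1-t^2)^{-1/2}$. Hence
$$(1-t^2)\,h(t)^2\le1\qquad(|t|\le1).\tag{7}$$
The polynomial $P$ is odd and increasing, and $P(t)\to\arcsin t$ as $K\to\infty$.

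View $\mathbb R^{2n}$ as a sum of $n$ two-dimensional blocks, with Euclidean norm $|\cdot|$. Map $\mathbb T^n$ into its unit sphere by
$$\iota(u)=n^{-1/2}(\cos2\pi u_j,\ \sin2\pi u_j)_{j\le n}.$$
Let $\Omega$ be the image of the grid $(\frac1M\mathbb Z/\mathbb Z)^n$. It has $M^n$ points.

For a unit vector $a$ and a unit vector $v$ supported on a single block, define $g_{v,a}\in\ell_\infty(\Omega)$ by
$$g_{v,a}(y)=\sqrt n\,\langle v,y\rangle\,h(\langle a,y\rangle).$$
For such $v$,
$$\sqrt n\,|\langle v,y\rangle|\le1\qquad(y\in\operatorname{conv}\Omega).\tag{8}$$
In particular, $\|g_{v,a}\|_\infty\le B$.

Let $\Gamma_n$ be the supremum of
$$\Big\|\sum_i\varepsilon_it_ig_{v_i,a_i}\Big\|_{L_2(\ell_\infty(\Omega))}$$
over all finite sequences of such pairs $(v_i,a_i)$, of any length, and all coefficients with $\sum_it_i^2=1$.

**Lemma 8.** *For fixed $K$ and $M$, $\ \limsup_{n\to\infty}\Gamma_n/\sqrt n\le1$.*

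We use two standard facts; see [BLM, Chapters 2 and 3].

* If $J$ real Rademacher sums each have a coefficient vector of Euclidean norm at most $\kappa$, then the expected maximum of their absolute values is at most $\kappa\sqrt{2\log(2J)}$.
* If flipping $\varepsilon_i$ changes a real function $W(\varepsilon)$ by at most $2\kappa_i$, then $\operatorname{Var}W\le\sum_i\kappa_i^2$. This is a case of the Efron–Stein inequality.

*Proof.* Fix $(v_i,a_i,t_i)$ as above, and let $0<\eta<1$.

**Step 1: a partition of bounded size.** The positive semidefinite matrix $\Sigma=\sum_it_i^2a_ia_i^{\mathsf T}$ has trace $1$. Let $\Pi$ be the orthogonal projection onto the span of its eigenvectors with eigenvalue greater than $\eta^2$. Its rank is at most $\eta^{-2}$. The unit ball of its range can therefore be covered by at most $N=(3/\eta)^{1/\eta^2}$ balls of radius $\eta$.

Partition $\Omega$ into at most $N$ nonempty cells $C$ so that each $\Pi C$ lies in one of these balls. For $y,z\in\operatorname{conv}C$,
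$$\sum_it_i^2\langle a_i,y-z\rangle^2\le|\Pi(y-z)|^2+\eta^2|y-z|^2\le8\eta^2 .\tag{9}$$

**Step 2: one cell.** Put
$$W_C=\max_{y\in C}\Big|\sum_i\varepsilon_it_ig_{v_i,a_i}(y)\Big|.$$
Let $z$ be the point of $\operatorname{conv}C$ nearest to the origin. Every $y\in C$ satisfies $\langle y,z\rangle\ge|z|^2$ and $|y|=1$, so
$$|y-z|^2\le1-|z|^2 .\tag{10}$$
Put $h_i=h(\langle a_i,z\rangle)$ and split
$$g_{v_i,a_i}(y)=\sqrt n\langle v_i,y-z\rangle h_i+\sqrt n\langle v_i,z\rangle h_i+\sqrt n\langle v_i,y\rangle\big(h(\langle a_i,y\rangle)-h_i\big).$$
We bound the contributions of the three terms to $\mathbb EW_C$.

By (10), the first term contributes at most
$$\sqrt{n(1-|z|^2)}\;\mathbb E\Big|\sum_i\varepsilon_it_ih_iv_i\Big|\le\sqrt n\Big(\sum_it_i^2(1-|z|^2)h_i^2\Big)^{1/2}\le\sqrt n .$$
The last inequality uses $|\langle a_i,z\rangle|\le|z|$ and (7).

The second term does not depend on $y$. By (8), it contributes at most $B$.

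For each $y\in C$, the third term gives a Rademacher sum whose coefficient vector has norm at most $3B\eta$, by (8), (9) and $|h'|\le B$. It therefore contributes at most $3B\eta\sqrt{2\log(2M^n)}$.

**Step 3: all cells.** Flipping $\varepsilon_i$ changes $W_C$ by at most $2B|t_i|$, so $\operatorname{Var}W_C\le B^2$. Pointwise,
$$\max_CW_C\le\max_C\mathbb EW_C+\Big(\sum_C(W_C-\mathbb EW_C)^2\Big)^{1/2}.$$
Taking $L_2$ norms and then the supremum over all sequences gives
$$\Gamma_n\le\sqrt n+B+3B\eta\sqrt{2\log(2M^n)}+B\sqrt N .$$
The number $N$ does not depend on $n$. Hence $\limsup_n\Gamma_n/\sqrt n\le1+3B\eta\sqrt{2\log M}$. Let $\eta\to0$. ∎

### 5.3 The spaces

Consider the Hilbert space and the unit vectors
$$\mathcal H=\bigoplus_{k=0}^K(\mathbb R^{2n})^{\otimes(2k+1)},\qquad\Psi(y)=(K+1)^{-1/2}\big(y^{\otimes(2k+1)}\big)_{k=0}^K\quad(y\in\Omega).$$
Let $V$ be the space of functions on $\Omega$ of the form $y\mapsto\langle\xi,\Psi(y)\rangle$ with $\xi\in\mathcal H$. Let $\|\cdot\|_H$ be the quotient norm that $V$ inherits from $\mathcal H$. It is Euclidean, and it dominates $\|\cdot\|_Y:=\|\cdot\|_\infty$.

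The function $g_{v,a}$ is represented by
$$\xi=\sqrt{n(K+1)}\,\big(b_k\,v\otimes a^{\otimes2k}\big)_{k=0}^K,$$
so $\|g_{v,a}\|_H\le(K+1)\sqrt n$. The functions $y\mapsto P(\langle a,y\rangle)$ also belong to $V$.

Apply Lemma 7 with $\mathcal G=\{g_{v,a}/B\}$, $T=\Gamma_n/B$ and $L=(K+1)\sqrt n$. We obtain a finite-dimensional normed space $X_n$ whose norm dominates $\|\cdot\|_\infty$ and is at most $1$ on $\mathcal G$. By Lemma 8,
$$T_2(X_n)\le\frac{\Gamma_n}B+1+2\sqrt{K+1}\,n^{1/4}\le(1+o(1))\frac{\sqrt n}B\qquad(n\to\infty).\tag{11}$$

Define a smooth map $F:\mathbb T^n\to X_n$ by
$$F(u)(y)=\frac n{2\pi B}\,P(\langle\iota(u),y\rangle).$$
We have $\partial_j\iota(u)=2\pi n^{-1/2}v_j(u)$, where $v_j(u)$ is a unit vector in the $j$-th block. Hence
$$\partial_jF(u)=g_{v_j(u),\iota(u)}/B\in\mathcal G,$$
and so $\mathcal E_2(F)\le\sqrt n$.

The map $F$ is antiperiodic, because $\iota$ is antiperiodic and $P$ is odd. Rounding each coordinate of $u$ to the grid gives a point $y\in\Omega$ with $\langle\iota(u),y\rangle\ge\cos(\pi/M)$. Therefore, for every $u$,
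$$\|AF(u)\|_{X_n}\ge2\|F(u)\|_\infty\ge\frac n{\pi B}\,P\Big(\cos\frac\pi M\Big).$$
By Lemma 5 and (11),
$$\liminf_{n\to\infty}\frac{\tau_2(X_n)}{T_2(X_n)}\ge\frac1\pi\,P\Big(\cos\frac\pi M\Big).$$
As $K\to\infty$, the right side tends to $\frac1\pi\arcsin(\cos\frac\pi M)=\frac12-\frac1M$. Since $M$ is arbitrary, the supremum in Theorem 1(b) is at least $1/2$. By (3), it equals $1/2$. ∎
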